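\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\GKtr}{GKtr}
\DeclareMathOperator{\Ld}{Ld}
\DeclareMathOperator{\HB}{H}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\divi}{div}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{abstract}
We show that a division algebra can have smaller Gelfand-Kirillov
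transcendence degree than one of its division subalgebras, and that this
invariant can differ from the lower transcendence degree. This answers two
questions of Zhang. The examples come from groups of translations of abelian
varieties, and both invariants are computed exactly. The main tool is a lower
bound for the span of twisted products taken along lattice paths.
\end{abstract}

\title{Division subalgebras of large transcendence degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16P90, 16K40, 16S38, 14K12}

\keywords{Division algebra, Gelfand-Kirillov transcendence degree, lower
transcendence degree, twisted homogeneous coordinate ring, wild automorphism}

\maketitle

\section{Introduction}
\label{sect1}

The \emph{Gelfand-Kirillov transcendence degree} of a division algebra $Q$
over a field $k$ was defined in \cite{GK} as
\[
\GKtr Q=\sup_V\ \inf_{z}\ \GK k[zV].
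\]
Here $V$ runs over the finite-dimensional subspaces of $Q$ containing $1$, and
$z$ over the nonzero elements of $Q$. When $Q$ is a field, this is the usual
transcendence degree. The role of $z$ is to clear denominators; without it,
even the first Weyl skew field would give the value $\infty$.

Gelfand and Kirillov used their invariant to tell the Weyl skew fields apart.
It has since been computed for the division rings of fractions of enveloping
algebras \cite{BK}, of group algebras of nilpotent groups \cite{Lo}, of many
quantum algebras \cite{Zh1}, and of twisted homogeneous coordinate rings
\cite[Corollary 5.8]{RZ}. Its formal properties have proved much harder to
establish. For this reason Zhang \cite{Zh2} introduced the \emph{lower
transcendence degree} $\Ld Q$, which is defined by an isoperimetric inequality
(see Definition~\ref{def-Ld}). He showed that $\Ld$ is monotone under
inclusions of division algebras, that $\Ld Q\leq\GKtr Q$, and that equality
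holds for the standard examples. Further substitutes for $\GKtr$ were developed
in \cite{YZ,Be}. The following two questions from \cite{Zh1,Zh2} have, to our
knowledge, remained open.

\begin{question}
\label{que-main}
Let $Q$ be a division algebra over $k$.
\begin{enumerate}
\item Is $\GKtr Q'\leq\GKtr Q$ for every division subalgebra $Q'\subset Q$?
\item Is $\Ld Q=\GKtr Q$?
\end{enumerate}
\end{question}

We will show that both answers are negative. From now on $k$ is any
algebraically closed field of characteristic $0$. Let $X$ be an abelian variety
of dimension $m\geq1$ with function field $K$, and let $G\subset X(k)$ be a
free abelian subgroup of finite rank $r\geq1$. Then $G$ acts on $K$ by
translation. The skew group ring $K*G$ is a skew Laurent polynomial ring in $r$
variables, and we write $Q(X,G)$ for its division ring of fractions. We call
$G$ \emph{wild} if $\mb Z\gamma$ is Zariski-dense in $X$ for every nonzero
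$\gamma\in G$. Equivalently, each nontrivial translation in $G$ is a wild
automorphism in the sense of \cite{RRZ}. Our main result is the following
formula.

\begin{theorem}
\label{thm-main}
If $G$ is wild, then $\GKtr Q(X,G)=r(m+1)$.
\end{theorem}

The case $r=1$ is contained in \cite[Corollary 5.8]{RZ}. The new feature in
higher rank is that $r$ and $m$ are multiplied. On the other hand, for
suitable $X$ and $G$ one can embed $Q(X,G)$ in a division algebra whose
transcendence degree is only linear in $r+m$. This settles
Question~\ref{que-main}(1).

\begin{theorem}
\label{thm-sub}
For every $N\geq4$ there is a noetherian connected graded domain $B$, with
division ring of fractions $Q$, such that
\begin{enumerate}
\item $\GK B=\GKtr Q=2N$, and
\item $Q$ has a finitely generated division subalgebra $Q'$ with
\[
\GKtr Q'=\lfloor (N+2)^2/4\rfloor>2N.
\]
\end{enumerate}
\end{theorem}

Thus a division algebra of GK-transcendence degree $8$ can contain one of
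GK-transcendence degree $9$, and in general the ratio of the two degrees is
unbounded. The ring $B$ is just a tensor product of twisted homogeneous
coordinate rings of an elliptic curve.

Our method starts from an idea of Rogalski and Zhang
\cite[Proposition 1.4, Theorem 1.6]{RZ}. They compare graded subalgebras of
$K[t^{\pm1};\sigma]$ by putting generators over a common denominator and then
measuring the twisted products $UU^{\sigma}\cdots U^{\sigma^{n-1}}$ against
spaces of sections of divisors. The growth turns out not to depend on the
generators, and this is what lets them control the infimum over $z$. (Growth
for a single map is now understood in much more detail; see \cite{HJ,Hu}.) We
apply their idea to $r$ commuting automorphisms. There is then one twisted
product for each lattice path, and a homogeneous piece of the algebra is the
sum of these products over all paths with given endpoints. The next result says
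that this sum is as large as it could be, whatever denominator is chosen.

\begin{proposition}
\label{prop-key}
Let $G$ be wild with basis $\beta_1,\dots,\beta_r$, where $r\geq2$. Let $D$ be
a very ample divisor on $X$, not necessarily effective, and put
$U=\HB^0(X,\mc O(D))\subset K$. Let $A\subset K*G$ be the algebra generated by
$Ut^{\beta_1},\dots,Ut^{\beta_r}$. Then there is $c>0$ such that
\[
\dim A_{n(\beta_1+\dots+\beta_r)}\geq c\,n^{rm}\qquad\text{for all }n\geq1.
\]
\end{proposition}

The reason is that a single path of length about $n$ allows poles along about
$n$ translates of $D$, while all the paths together reach about $n^r$
translates. We use the Mordell-Lang theorem to show that these translates are
in sufficiently general position.

An isoperimetric inequality involves only one multiplication at a time, and so
does not detect this effect. In the last section we prove the following.

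\begin{theorem}
\label{thm-Ld}
For every $G$ of rank $r$, wild or not, $\Ld Q(X,G)=r+m$. Hence if $G$ is
wild, then
\[
\GKtr Q(X,G)-\Ld Q(X,G)=m(r-1).
\]
\end{theorem}

This settles Question~\ref{que-main}(2). The smallest example is an elliptic
curve with two independent translations, where $\Ld=3$ and $\GKtr=4$.

\section{Skew group rings over abelian varieties}
\label{sect2}

In this paper a \emph{subspace} is a finite-dimensional $k$-subspace, and
$\dim$ of a subspace means dimension over $k$. For a subspace $V$ of an algebra
we have
\[
\GK k[V]=\limsup_{n\to\infty}\log_n\dim(k+V)^n.
\]
General facts about GK-dimension may be found in \cite{KL}.

\begin{definition}\cite{Zh2}
\label{def-Ld}
Let $Q$ be a division algebra. The \emph{lower transcendence degree} $\Ld Q$ is
the supremum of the real numbers $d\geq1$ for which there are a subspace
$V\ni1$ and a constant $c>0$ with
\begin{equation}
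\label{E-vdi}
\dim VP-\dim P\geq c\,(\dim P)^{1-1/d}
\end{equation}
for all nonzero subspaces $P\subset Q$. If there is no such $d$, then
$\Ld Q=0$.
\end{definition}

We need two inequalities from \cite{Zh1,Zh2}, whose short proofs we recall.

\begin{lemma}
\label{lem-basic}
Let $A$ be an Ore domain with division ring of fractions $Q$. Then
$\Ld Q\leq\GKtr Q\leq\GK A$.
\end{lemma}

\begin{proof}
Suppose that \eqref{E-vdi} holds for $V$, $c$ and $d$. Given $z\neq0$, put
$u_n=\dim(zV)^n$. Then $u_{n+1}=\dim V(zV)^n\geq u_n+cu_n^{1-1/d}$. By
concavity of $x\mapsto(1+x)^{1/d}$ we get $u_{n+1}^{1/d}\geq u_n^{1/d}+c'$,
where $c'=(1+c)^{1/d}-1$. Hence $\GK k[zV]\geq d$, which gives the first
inequality. The second holds because any subspace $V\subset Q$ has
$zV\subset A$ for some $z\neq0$.
\end{proof}

Now let $X$, $K$, $G$, $m$ and $r$ be as in the introduction. For $\gamma\in G$
we write $f^\gamma$ and $D^\gamma$ for the pullbacks of a function $f$ and a
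divisor $D$ under $x\mapsto x+\gamma$. Put
\[
S=K*G=\bigoplus_{\gamma\in G}Kt^\gamma,\qquad t^\gamma f=f^\gamma t^\gamma,
\]
and $Q=Q(X,G)$. The ring $S$ is a $G$-graded noetherian domain. We abbreviate
$\{f\in K^\times\mid\divi f+D\geq0\}\cup\{0\}$ to $\HB^0(D)$, so that
$\HB^0(D)^\gamma=\HB^0(D^\gamma)$. Every subspace of $K$ lies in $\HB^0(D)$ for
some effective ample $D$. All translates of a divisor are numerically
equivalent, and for ample $D$ the Riemann-Roch and vanishing theorems
\cite[\S16]{Mu} give
\begin{equation}
\label{E-RR}
\dim\HB^0(D)=(D^m)/m!.
\end{equation}

Fix a basis $e_1,\dots,e_r$ of $G$, and use it to identify $G$ with $\mb Z^r$.
Let $S_+$ be the sum of the spaces $Kt^\gamma$ for which the coordinates of
$\gamma$ have positive sum. The upper bound in Theorem~\ref{thm-main} holds
without any assumption on $G$.

\begin{lemma}
\label{lem-upper}
If $V$ is a subspace of $S_+$, then $\GK k[V]\leq r(m+1)$. Consequently
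$\GKtr Q\leq r(m+1)$.
\end{lemma}

\begin{proof}
Choose an effective ample divisor $D$ and an integer $b$ such that $V$ lies in
the sum of the spaces $\HB^0(D)t^\gamma\subset S_+$ with $\gamma\in[-b,b]^r$. A
product of $l\leq n$ of these spaces is contained in
\[
\HB^0(D^{\gamma_0}+\dots+D^{\gamma_{l-1}})\,t^{\gamma_l},
\]
where $0=\gamma_0,\gamma_1,\dots,\gamma_l$ are the partial sums of their
degrees. These points belong to $\Lambda=[-bn,bn]^r\cap\mb Z^r$. They are
distinct, since their coordinate sums increase strictly. Therefore
\[
(k+V)^n\subset\bigoplus_{\gamma\in\Lambda}
\HB^0\Big(\sum_{\gamma'\in\Lambda}D^{\gamma'}\Big)t^\gamma.
\]
By \eqref{E-RR} the right side has dimension
$|\Lambda|^{m+1}(D^m)/m!=O(n^{r(m+1)})$.

For the last statement, let $V$ be any subspace of $Q$. There is $z\neq0$ with
$zV\subset S$, and then $t^\alpha zV\subset S_+$ for a suitable $\alpha\in G$.
\end{proof}

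For lower bounds we pass to leading terms, as in \cite[Theorem 6.7]{Zh1} and
\cite[Corollary 5.8]{RZ}. Order $G$ lexicographically, and for $0\neq a\in S$
let $\lt(a)$ be the homogeneous component of $a$ of highest degree. The map
$\lt$ is multiplicative and its values are units of $S$. It therefore extends
to a multiplicative map on $Q\setminus\{0\}$, by
$\lt(b^{-1}a)=\lt(b)^{-1}\lt(a)$. For a subspace $P\subset Q$, let
$\gr P\subset S$ be the span of the leading terms of its nonzero elements.

\begin{lemma}
\label{lem-gr}
Let $P,P'$ be subspaces of $Q$.
\begin{enumerate}
\item $\dim\gr P=\dim P$, and $(\gr P)(\gr P')\subset\gr(PP')$.
\item If $V$ is a graded subspace of $S$ and $0\neq z\in Q$, then
\[
\GK k[zV]\geq\GK k[\lt(z)V].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After multiplying on the left by a common denominator, we may assume for
the first claim that $P\subset S$. Then $\gr P$ is the associated graded space
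of $P$ for the filtration by degree. The second claim follows from the
multiplicativity of $\lt$.

(2) We have $k+\lt(z)V\subset\gr(k+zV)$. By part (1), this gives
$\dim(k+\lt(z)V)^n\leq\dim(k+zV)^n$ for all $n$.
\end{proof}

\section{Twisted products along lattice paths}
\label{sect3}

The purpose of this section is to prove Proposition~\ref{prop-key}, and
\emph{we assume its hypotheses throughout}. In this section only, $G$ is
identified with $\mb Z^r$ by means of $\beta_1,\dots,\beta_r$. We put
$\one=\beta_1+\dots+\beta_r$, and all boxes consist of lattice points.

The one deep result we need is the Mordell-Lang theorem.

\begin{theorem}\cite{Fa,Mc}
\label{thm-ML}
Let $Y$ be a closed subset of an abelian variety over $k$, and let $\Gamma$ be
a finitely generated group of $k$-points. Then $Y\cap\Gamma$ is covered by
finitely many translates of abelian subvarieties, each of which is contained in
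$Y$.
\end{theorem}

We will use it in a form that is uniform in translations. It is well known that
such uniformity is automatic (compare \cite{Sc}), and the case at hand has a
short proof.

\begin{lemma}
\label{lem-uniform}
Let $H$ be a proper closed subset of $X$. There is a positive integer $C$ such
that every point $x\in X$ satisfies $x+\gamma\in H$ for at most $C$ elements
$\gamma\in G$.
\end{lemma}

\begin{proof}
Let $Y\subset X^{m+1}$ be the image of $X\times H^{m+1}$ under
\[
(x,h_0,\dots,h_m)\mapsto(h_0-x,\dots,h_m-x).
\]
It is closed, of dimension at most $m+(m+1)(m-1)<m(m+1)$. By
Theorem~\ref{thm-ML}, the set $Y\cap G^{m+1}$ is covered by finitely many
translates $y_i+X_i$, $1\leq i\leq C$, of proper abelian subvarieties
$X_i\subset X^{m+1}$.

For each $i$, some factor of $X^{m+1}$ is not contained in $X_i$. The
intersection of $X_i$ with that factor is a proper closed subgroup of $X$, so
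it contains no nonzero element of the wild group $G$. Thus a point of
$G^{m+1}\cap(y_i+X_i)$ is determined by its other $m$ coordinates.

Now let $T\subset G$ be a finite set with $x+T\subset H$. Then
$T^{m+1}\subset Y\cap G^{m+1}$, and so $|T|^{m+1}\leq C|T|^m$.
\end{proof}

A \emph{path} from $\alpha$ to $\beta$ is a sequence
$\alpha=\gamma_0,\gamma_1,\dots,\gamma_l=\beta$ in $G$ whose successive
differences lie in $\{\beta_1,\dots,\beta_r\}$. Its \emph{twisted product} is
the subspace $U^{\gamma_0}U^{\gamma_1}\cdots U^{\gamma_{l-1}}$ of $K$. Let
$F(\alpha,\beta)$ be the sum of the twisted products of all paths from $\alpha$
to $\beta$. Then $A_\beta=F(0,\beta)t^\beta$, and concatenation of paths gives
\begin{equation}
\label{E-concat}
F(\alpha,\beta)F(\beta,\beta')\subset F(\alpha,\beta').
\end{equation}

We will estimate $F(0,n\one)$ by restricting it to smaller and smaller
subvarieties. Write $D=D'-D''$ with $D'$ and $D''$ effective, and set
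$H=D'+D''$. Fix a positive integer $\kappa$ such that $\kappa D-H$ is ample,
and let $C$ be the constant of Lemma~\ref{lem-uniform} for the support of $H$.

\begin{definition}
\label{def-test}
A \emph{test variety} is a normal integral projective variety $Y$ with a finite
morphism $\iota:Y\to X$. Degrees of $Y$ and of divisors on $Y$ are taken with
respect to the ample class $\iota^*D$. We say that $Y$ is \emph{transverse} to
$\gamma\in G$ if $\iota(Y)$ is not contained in the support of $H^\gamma$.
\end{definition}

The normalization of a prime divisor $Z\subset Y$ is again a test variety, of
degree $\deg Z\geq1$.

Suppose that $Y$ is transverse to $\gamma$ and that $\dim Y\geq1$. Then
$\Delta_\gamma=\iota^*D^\gamma$ and $H_\gamma=\iota^*H^\gamma$ are well-defined
Cartier divisors on $Y$. Since translation preserves numerical classes,
\begin{equation}
\label{E-deg}
-H_\gamma\leq\Delta_\gamma\leq H_\gamma,\qquad
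\deg\Delta_\gamma=\deg Y\geq1,\qquad \deg H_\gamma\leq\kappa\deg Y.
\end{equation}
The functions in $U^\gamma$ are regular at the generic point of $\iota(Y)$, so
they pull back to rational functions on $Y$. We denote this pullback by $|_Y$.
As $D$ is very ample, $U^\gamma|_Y$ generates the sheaf
$\mc O_Y(\Delta_\gamma)$. More generally, if $Y$ is transverse to all vertices
of a path, then the twisted product of the path, restricted to $Y$, generates
$\mc O_Y(\Delta_{\gamma_0}+\dots+\Delta_{\gamma_{l-1}})$. This restriction is
in particular nonzero, and that remains true when $Y$ is a point.

Proposition~\ref{prop-key} is the case $Y=X$, $\alpha=0$ of the next result.

\begin{proposition}
\label{prop-induct}
For all integers $j\geq0$ and $\delta\geq1$ there is $c(j,\delta)>0$ with the
following property. Let $\alpha\in G$ and $n\geq1$. Let $Y$ be a test variety
of dimension $j$ and degree at most $\delta$, transverse to every point of the
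box $\alpha+[0,n]^r$. Then
\[
\dim F(\alpha,\alpha+n\one)|_Y\geq c(j,\delta)\,n^{rj}.
\]
\end{proposition}

\begin{proof}
We use induction on $j$, with $c(0,\delta)=1$. Let $j\geq1$. After composing
$\iota$ with a translation we may take $\alpha=0$. Put
\[
b=\kappa\delta,\qquad M=2+3r\,2^rb^2C,\qquad p=\lfloor n/(M+1)\rfloor.
\]
The numbers $b$ and $M$ do not depend on $Y$ or $n$. Since
$F(0,n\one)|_Y\neq0$, the values $n\leq M$ can be absorbed in the constant, so
we assume $p\geq1$. By \eqref{E-concat}, decreasing $n$ does not increase
$\dim F(0,n\one)|_Y$. It therefore suffices to treat $n=(M+1)p$, and to prove a
bound of the form $cp^{rj}$.

\emph{Step 1: links}. Call two points $\gamma,\gamma'\in[0,n]^r$ \emph{linked}
if $H_\gamma$ and $H_{\gamma'}$ have a common component. By \eqref{E-deg}, each
$H_\gamma$ is nonzero and has at most $b$ components, each of degree at most
$b$. By Lemma~\ref{lem-uniform}, a prime divisor of $Y$ is a component of at
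most $C$ of the $H_\gamma$. So every point is linked to at most $bC$ points,
itself included.

\emph{Step 2: the frame and the rungs}. Let the \emph{frame} $\Phi$ be the
union of the box $[Mp,n]^r$ with the set of points of $[0,Mp]^r$ having at most
one coordinate not divisible by $M$. Then
\begin{equation}
\label{E-frame}
|\Phi|\leq(rM+1)(p+1)^r\leq3r\,2^r(M-1)p^r.
\end{equation}
For $u\in[0,p-1]^r$ and $1\leq i\leq M-1$, define the \emph{rung}
\[
R_{u,i}=\{Mu+l\beta_1+i\beta_2\mid1\leq l\leq M-1\}.
\]
This is where we use $r\geq2$. There are $(M-1)p^r$ rungs. They are pairwise
disjoint, and each has $M-1$ points.

For each rung $R=R_{u,i}$ there is a path from $0$ to $Mp\one$ that passes
through all points of $R$ and has its other vertices in $\Phi$. Namely, follow
the frame to $Mu$. Take $i$ steps in direction $\beta_2$, then $M$ steps in
direction $\beta_1$, then $M-i$ steps in direction $\beta_2$. Finally follow
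the frame to $Mp\one$.

\emph{Step 3: many rungs carry a new pole}. Call a rung \emph{good} if fewer
than $(M-1)/b$ of its points are linked to a point of $\Phi$. At most
$bC|\Phi|$ points are linked to $\Phi$. By \eqref{E-frame}, the number of rungs
which are not good is therefore at most
\[
\frac{b^2C|\Phi|}{M-1}\leq3r\,2^rb^2Cp^r=(M-2)p^r.
\]
So there are at least $p^r$ good rungs.

Let $\Sigma$ be the set of components of the divisors $H_\gamma$ with
$\gamma\in\Phi$. For a good rung $R$, put
$\Delta_R=\sum_{\gamma\in R}\Delta_\gamma$. By \eqref{E-deg} we have
$\deg\Delta_R\geq M-1$. The part of $\Delta_\gamma$ supported on $\Sigma$ has
degree at most $b$, and it is zero unless $\gamma$ is linked to $\Phi$. Hence
the part of $\Delta_R$ supported on $\Sigma$ has degree less than $M-1$. We
conclude that some prime divisor $Z_R\notin\Sigma$ occurs in $\Delta_R$ with
positive coefficient. It is a component of $H_\gamma$ for some $\gamma\in R$,
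and so $\deg Z_R\leq b$.

\emph{Step 4: separating the poles}. Say that two rungs are linked if they
contain linked points. By Step 1, a rung is linked to at most $MbC$ rungs,
itself included. Choosing greedily, we find a set $\mc R$ of at least
$p^r/(MbC)$ good rungs, no two of which are linked.

For $R\in\mc R$, consider the twisted product of the path constructed in
Step 2. Its restriction to $Y$ generates $\mc O_Y(\Delta_R+\Delta')$, where
$\Delta'$ is supported on $\Sigma$. So it contains a function
\[
f_R\in F(0,Mp\one)|_Y
\]
with a pole along $Z_R$. If $R'$ is another member of $\mc R$, then $Z_{R'}$ is
not a component of $H_\gamma$ for any $\gamma\in R\cup\Phi$. Hence $f_R$ is
regular along $Z_{R'}$.

\emph{Step 5: the induction}. Put $F'=F(Mp\one,n\one)|_Y$. The box $[Mp,n]^r$
has side $p$ and lies in $\Phi$, while $Z_R\notin\Sigma$. So every function in
$F'$ is regular along $Z_R$, and the normalization of $Z_R$ is transverse to
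every point of this box. By induction, the restriction of $F'$ to $Z_R$ has
dimension at least $c(j-1,b)\,p^{r(j-1)}$. Choose a subspace $F'_R\subset F'$
that maps isomorphically onto this restriction.

We claim that the sum $\sum_{R\in\mc R}f_RF'_R$ is direct. Suppose that
$\sum f_Rg_R=0$ with $g_R\in F'_R$, and that $g_R\neq0$ for some $R$. Then
$g_R$ is a unit at the generic point of $Z_R$, so $f_Rg_R$ has a pole along
$Z_R$. All other terms of the sum are regular there, which is a contradiction.
By \eqref{E-concat} this direct sum lies in $F(0,n\one)|_Y$. Therefore
\[
\dim F(0,n\one)|_Y\geq\frac{p^r}{MbC}\;c(j-1,b)\,p^{r(j-1)}
=\frac{c(j-1,b)}{MbC}\;p^{rj}.\qedhere
\]
\end{proof}

\section{The GK-transcendence degree}
\label{sect4}

We return to the notation of Section~\ref{sect2}. It remains to check that
every choice of $z$ leads to an algebra of the kind just studied.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
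The upper bound is Lemma~\ref{lem-upper}. If $r=1$, then $Q$ is the division
ring of fractions of a twisted homogeneous coordinate ring of GK-dimension
$m+1$, and the result is \cite[Corollary 5.8]{RZ}. (It also follows from
Lemma~\ref{lem-basic} and the first assertion of Theorem~\ref{thm-Ld}.) So let
$r\geq2$.

Choose an effective very ample divisor $L$. Put $W=\HB^0(L)$, so that $1\in W$,
and let
\[
V=W+Wt^{e_1}+\dots+Wt^{e_r}.
\]
We will show that $\GK k[zV]\geq r(m+1)$ for every nonzero $z\in Q$. By
Lemma~\ref{lem-gr}(2) we may assume that $z=\phi t^\alpha$ with
$\phi\in K^\times$ and $\alpha\in G$. Then
\[
zV=Ut^{\alpha}+Ut^{\alpha+e_1}+\dots+Ut^{\alpha+e_r},
\]
where $U=\phi W^\alpha=\HB^0(D)$ for the very ample divisor
$D=L^\alpha-\divi\phi$.

The vectors $\alpha,\alpha+e_1,\dots,\alpha+e_r$ span $\mb Q^r$. Choose $r$
linearly independent ones among them, say $\beta_1,\dots,\beta_r$. They form a
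basis of a subgroup of $G$, which is again wild. So Proposition~\ref{prop-key}
applies to the subalgebra $A\subset k[zV]$ generated by the spaces
$Ut^{\beta_i}$.

Let $\beta=\sum n_i\beta_i$ with $n\leq n_i\leq2n$ for all $i$. Since $A$ is a
domain and $A_{\beta-n\sum\beta_i}\neq0$, we have
$\dim A_\beta\geq\dim A_{n\sum\beta_i}\geq cn^{rm}$. There are more than $n^r$
such degrees $\beta$, and each $A_\beta$ lies in $(k+zV)^{2rn}$. Hence
$\dim(k+zV)^{2rn}\geq cn^{r+rm}$ for all $n\geq1$, as required.
\end{proof}

As a first consequence we obtain an analog of \cite[Theorem 1.6(1)]{RZ} in
higher rank.

\begin{corollary}
\label{cor-orders}
Suppose that $G$ is wild, and let $A$ be an Ore domain with division ring of
fractions $Q(X,G)$. Then $\GK A\geq r(m+1)$, with equality if
$A\subset k+S_+$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm-main} with Lemmas~\ref{lem-basic} and
\ref{lem-upper}.
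\end{proof}

Next we construct the embeddings needed for Theorem~\ref{thm-sub}. Let $E$ be
an elliptic curve over $k$. The ring $\End E$ is a commutative domain of rank
at most $2$ over $\mb Z$, while $E(k)$ has infinite rank \cite{FJ}. So for any
$N$ we can choose points $a_1,\dots,a_N\in E(k)$ which are linearly independent
over $\End E$. Let $\epsilon_i\in E^N$ have $i$th coordinate $a_i$ and all
other coordinates zero, and put
\[
\wt G=\mb Z\epsilon_1\oplus\dots\oplus\mb Z\epsilon_N,\qquad
Q_N=Q(E^N,\wt G).
\]
The group $\wt G$ is not wild when $N\geq2$. However, it has large subgroups
which become wild in quotients of $E^N$.

\begin{proposition}
\label{prop-embed}
Let $r,m\geq1$ with $r+m=N+1$. There is a wild subgroup $G\subset E^m(k)$ of
rank $r$ such that $Q(E^m,G)$ embeds in $Q_N$.
\end{proposition}

\begin{proof}
Define a homomorphism $\pi:E^N\to E^m$ by
\[
\pi(x_1,\dots,x_N)=\Big(\sum_{i=1}^N i^{\,j}x_i\Big)_{0\leq j\leq m-1}.
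\]
Its matrix is a Vandermonde matrix of rank $m$, so $\pi$ is surjective. For a
polynomial $g\in\mb Z[u]$ of degree less than $r$, put
$\gamma_g=\sum_{i=1}^N g(i)\epsilon_i\in\wt G$.

We claim that $\mb Z\pi(\gamma_g)$ is dense in $E^m$ whenever $g\neq0$. Any
proper closed subgroup of $E^m$ is killed by a nonzero homomorphism $E^m\to E$.
Such a homomorphism has the form $(y_j)\mapsto\sum\lambda_jy_j$ with
$\lambda_j\in\End E$. Setting $\lambda(u)=\sum\lambda_ju^j$, we see that it
sends $\pi(\gamma_g)$ to
\[
\sum_{i=1}^N\lambda(i)g(i)\,a_i.
\]
The polynomial $\lambda g$ is nonzero, of degree at most $m+r-2=N-1$. So it
does not vanish at all of $1,\dots,N$. By the independence of the $a_i$ the
displayed sum is nonzero, and the claim follows.

Thus $g\mapsto\pi(\gamma_g)$ is injective, and its image $G$ is wild of rank
$r$. Since $\pi$ is a surjective homomorphism, the rule
\[
f\,t^{\pi(\gamma_g)}\mapsto(f\circ\pi)\,t^{\gamma_g}
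\]
defines an injective algebra homomorphism $k(E^m)*G\to k(E^N)*\wt G$. It
extends to the division rings of fractions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sub}]
Let $L$ be an effective divisor of degree $3$ on $E$. For $1\leq i\leq N$ let
\[
B_i=\bigoplus_{n\geq0}\HB^0\big(L+L^{a_i}+\dots+L^{(n-1)a_i}\big)\,t_i^n
\]
be the twisted homogeneous coordinate ring \cite{AV} attached to $L$ and to
translation by $a_i$. Put $B=B_1\otimes_k\dots\otimes_kB_N$. This is a
connected graded algebra, and it is noetherian, being a tensor product of
twisted homogeneous coordinate rings of $\sigma$-ample sheaves \cite{Ch,Ke}.

Sending $t_i$ to $t^{\epsilon_i}$, and pulling functions back from the $i$th
factor, identifies $B$ with a subalgebra of $k(E^N)*\wt G$. So $B$ is a domain.
Its division ring of fractions contains each $t^{\epsilon_i}$ and the function
field of each factor, and therefore equals $Q_N$.

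The $n$th graded piece of $B_i$ has dimension $3n$ for $n\geq1$, so
$\GK B\leq2N$. On the other hand $\Ld Q_N=2N$ by the first assertion of
Theorem~\ref{thm-Ld}, whose proof below does not use this section. Now
Lemma~\ref{lem-basic} gives part (1).

For part (2), take $r=\lceil(N+2)/2\rceil$ and $m=N+1-r$. Let
$Q'=Q(E^m,G)\subset Q_N$ be given by Proposition~\ref{prop-embed}. It is
finitely generated as a division algebra, and by Theorem~\ref{thm-main}
\[
\GKtr Q'=r(m+1)=\lfloor(N+2)^2/4\rfloor=2N+\lfloor(N-2)^2/4\rfloor.
\]
This exceeds $2N$ because $N\geq4$.
\end{proof}

\begin{remark}
\label{rem-open}
The variety $E^N$ has an ample divisor made up of fibers of the coordinate
projections, and $\wt G$ moves each such fiber through an orbit of rank one.
This is what makes the small algebra $B$ possible. On the quotient $E^m$ no
such divisors remain: every prime divisor has a free $G$-orbit.

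In our examples $Q_N$ is infinite-dimensional over $Q'$, and $\GKtr Q'$ is
finite. We have not decided whether $\GKtr$ can change in an extension of
finite degree, or whether a division algebra of finite GK-transcendence degree
can contain one of infinite GK-transcendence degree.
\end{remark}

\section{The lower transcendence degree}
\label{sect5}

In this last section $G$ is any free abelian subgroup of $X(k)$ of rank $r$,
and $Q=Q(X,G)$. We begin with the upper bound in Theorem~\ref{thm-Ld}. The
point is that, by \eqref{E-RR}, adding a translate of $D$ to an ample divisor
has the same effect on dimensions whichever translate is used.

\begin{lemma}
\label{lem-Ldupper}
$\Ld Q\leq r+m$.
\end{lemma}

\begin{proof}
Let $V\ni1$ be a subspace of $Q$. Choose $z\neq0$, an effective ample divisor
$D$ and an integer $b$ such that
\[
Vz\subset\sum_{\gamma\in[-b,b]^r}\HB^0(D)t^\gamma.
\]
Put $v=(D^m)/m!$ and
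\[
P_n=z\sum_{\gamma\in[1,n]^r}t^\gamma\HB^0(nD).
\]
By \eqref{E-RR} we have $\dim P_n=vn^{r+m}$. Since
$\HB^0(D)t^\gamma=t^\gamma\HB^0(D^{-\gamma})$, we also have
\[
VP_n\subset\sum_{\gamma\in[1-b,\,n+b]^r}t^\gamma\HB^0(nD+D^{-\gamma}).
\]
The right side has dimension $v(n+2b)^r(n+1)^m$. Hence
$\dim VP_n-\dim P_n=O(n^{r+m-1})$, and \eqref{E-vdi} fails for every $d>r+m$.
\end{proof}

The lower bound is in the spirit of the estimates in \cite{Zh2,DA}. We deduce
it from the following form of the Loomis-Whitney inequality \cite{LW}. If
$\Omega\subset\mb Z^d$ is finite and nonempty, then for some standard basis
vector $e$,
\begin{equation}
\label{E-LW}
|(\Omega+e)\setminus\Omega|\geq|\Omega|^{1-1/d}.
\end{equation}
Indeed, the left side is at least the number of lines in direction $e$ which
meet $\Omega$, and the product of these $d$ numbers is at least
$|\Omega|^{d-1}$.

\begin{lemma}
\label{lem-Ldlower}
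Let $x_1,\dots,x_m\in K$ be local coordinates at a point of $X$. Put
$W=k+\sum kx_j$ and $V=W+\sum kt^{e_i}$. Then for every nonzero subspace
$P\subset Q$,
\[
\dim VP-\dim P\geq\frac{1}{r+1}(\dim P)^{1-1/(r+m)}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-gr}(1) we may assume that $P=\bigoplus P_\gamma t^\gamma$ is
a graded subspace of $S$. Put
\[
h(\gamma)=\dim P_\gamma,\qquad n=\dim P,\qquad\partial=\dim VP-\dim P,
\]
and for integers $s\geq1$ let $\Omega_s=\{\gamma\mid h(\gamma)\geq s\}$. We
bound $\partial$ in two ways.

First, expand functions in the coordinates $x_j$ and take the exponent of the
lexicographically lowest monomial. This defines a valuation
$K^\times\to\mb Z^m$ with residue field $k$, under which the $x_j$ map to the
standard basis. The number of values taken on a subspace of $K$ equals its
dimension. So \eqref{E-LW} gives
$\dim WP_\gamma-h(\gamma)\geq h(\gamma)^{1-1/m}$ whenever $P_\gamma\neq0$, and
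hence
\begin{equation}
\label{E-fiber}
\partial\geq\sum_{\gamma\in\Omega_1}h(\gamma)^{1-1/m}.
\end{equation}

Second, the component of $VP$ in degree $\gamma+e_i$ has dimension at least
$\max\{h(\gamma),h(\gamma+e_i)\}$. Thus for each $i$,
\[
\partial\geq\sum_\gamma\max\{h(\gamma)-h(\gamma+e_i),0\}
=\sum_{s\geq1}|(\Omega_s+e_i)\setminus\Omega_s|.
\]
Summing over $i$ and applying \eqref{E-LW}, we obtain
\begin{equation}
\label{E-base}
r\partial\geq\sum_{s:\,\Omega_s\neq\emptyset}|\Omega_s|^{1-1/r}.
\end{equation}

Now put $\eta=n^{-1/(r+m)}$ and $T=\eta^{-m}$. For $h\geq1$ we have
$h^{1-1/m}\geq\eta\min\{h,T\}$, so \eqref{E-fiber} gives
$\partial\geq\eta\sum_{s\leq T}|\Omega_s|$. For $s>T$ we have
$|\Omega_s|\leq n/T=\eta^{-r}$, so \eqref{E-base} gives
$r\partial\geq\eta\sum_{s>T}|\Omega_s|$. Since $\sum_s|\Omega_s|=n$, adding
these two inequalities yields $(r+1)\partial\geq\eta n$.
\end{proof}

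\begin{proof}[Proof of Theorem~\ref{thm-Ld}]
Lemmas~\ref{lem-Ldupper} and \ref{lem-Ldlower} show that $\Ld Q=r+m$. The
second assertion then follows from Theorem~\ref{thm-main}.
\end{proof}

We close with a comparison to groups. For a finitely generated group of
polynomial growth, the isoperimetric exponent equals the degree of growth
\cite{CS}. For algebras the two can differ simply because too many denominators
have been inverted, and the definition of $\GKtr$ was designed to remove that
defect. Corollary~\ref{cor-orders} and Theorem~\ref{thm-Ld} show that there is
a further obstruction. If $G$ is wild of rank $r\geq2$, then \emph{every} Ore
domain with division ring of fractions $Q(X,G)$ has GK-dimension at least
$m(r-1)$ more than the isoperimetric exponent $\Ld Q(X,G)$.

\end{document}
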